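# A counting proof that the optimality gap of constant-order policies decays exponentially for lost sales models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xin and Goldberg proved that, in the lost-sales inventory model with long-run average cost, the optimality gap of the best constant-order policy decays exponentially in the lead time. We give a short, elementary proof of their theorem, with the same hypotheses and a slightly better explicit bound. We sell the newest stock first, so that what remains of a delivery after $n$ periods depends only on those $n$ periods. If $n$ exceeds the lead time by at most one, its expectation is unchanged when demand is replaced by a sequence of period $n$, and it can then be bounded by subtracting demand from supply. The proof uses no optimal policy, no steady state and no result from queueing theory.

## 1. Introduction

The difficulty of an inventory problem with a positive lead time depends on what happens to customers who find no stock. If they wait, the outstanding orders can be summarized by one number, and a base-stock policy is optimal. If they leave, an optimal order depends in general on the whole pipeline (cf. Karlin and Scarf 1958), and dynamic programming becomes impractical as the lead time $L$ grows. Much of the literature on lost sales therefore concerns structural properties and simple policies; see Bijvank and Vis (2011) for a review.

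The simplest policy orders the same amount in every period. Reiman (2004) and Zipkin (2008b) found that this *constant-order policy* can be competitive, and Goldberg et al. (2016) proved that it is asymptotically optimal as $L\to\infty$. Xin and Goldberg (2016) then showed that, under the average-cost criterion, its optimality gap is exponentially small in $L$. Related results have since been obtained for dual sourcing (Xin and Goldberg 2018), random supply (Bu et al. 2020), Markov decision processes with delayed controls (Bai et al. 2023) and stochastic lead times (Bai et al. 2026).

The proof of Xin and Goldberg (2016) has several layers. It starts from the existence of a stationary optimal policy with bounded state (Huh et al. 2011, Zipkin 2008a). It builds a substitute for the steady state of that policy, using regenerative perturbations and a weak limit. Jensen's inequality then bounds the optimal cost in terms of a transient single-server queue, which is analyzed through Spitzer's identity and results of Kingman (1962). Finally, the minimizers of the transient and steady-state problems are compared. It is known that time averaging can replace the first two layers in arguments of this kind. For example, Tong and Xu (2026) combine it with convexity in a continuous-review model.

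### 1.1. Our contributions

We replace the stationary construction, the convexity argument and the queueing identities by a single counting lemma about periodic demand. It shows that a policy which sells at rate $r$ holds, on average, at least
$$\mathbb E\Big[\Big(r-\frac{D_1+\dots+D_n}{n}\Big)^+\Big]$$
units of age $n$, for each $n\le L+1$. The same lemma shows that the constant order $r$ holds exactly this amount, for every $n$. Thus adaptivity can save only on stock older than $L+1$ periods. A short comparison, which needs no information about the minimizer of the transient problem, finishes the proof and gains one period in the exponent.

Several ingredients have antecedents. The plan of bounding the optimal cost by a truncated series, and then using a first-order condition and Chernoff's inequality, is that of Xin and Goldberg (2016). The series for constant orders is the formula of Kac (1954) and Spitzer (1956), which we rederive, and the estimate of its tail is as in Kingman (1962). Periodic extension is the device behind the cycle lemma (Dvoretzky and Motzkin 1947, Spitzer 1956). Last-in-first-out bookkeeping is a familiar way to explain queueing formulas (cf. Cooper and Niu 1986), and Levi et al. (2008) charge holding costs to individual orders under the oldest-first convention. To our knowledge, the use of these devices to bound the inventory of an arbitrary policy, one age at a time, is new.

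### 1.2. Outline of paper

Section 2 describes the model and states the theorem, and Section 3 proves it. Section 4 concludes. One routine lemma is proved in the appendix, Section 5.

## 2. Main results

### 2.1. Model description and problem statement

The demands $D_1,D_2,\dots$ are independent copies of a non-negative, non-constant random variable $D$ with finite mean $\mu$. The lead time is an integer $L\ge1$, the unit holding cost is $h>0$, and the unit lost-sales penalty is $p>0$. We write $x^+=\max(x,0)$ and $x^-=\max(-x,0)$, let $\mathbb I(\cdot)$ denote an indicator, and put
$$A_n=\frac{D_1+\dots+D_n}{n}.$$

Let $I_t$ be the inventory at the start of period $t$, and let $y_t\ge0$ be the delivery received in that period before demand occurs. The system starts empty, so $I_1=0$ and $y_1=\dots=y_L=0$. The inventory and the cost of period $t$ satisfy
$$I_{t+1}=(I_t+y_t-D_t)^+,\qquad C_t=hI_{t+1}+p(I_t+y_t-D_t)^-.$$
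The order of period $t$ is placed before $D_t$ is seen, and arrives in period $t+L$. Accordingly, a policy $\pi$ is any choice of deliveries such that
$$y_{t+L}\text{ is a measurable function of }D_1,\dots,D_{t-1}\qquad(t\ge1).\tag{1}$$
This includes every policy admitted by Xin and Goldberg (2016). Define
$$C(\pi)=\limsup_{T\to\infty}\frac1T\sum_{t=1}^T\mathbb E[C_t],\qquad \mathrm{OPT}(L)=\inf_\pi C(\pi).$$

### 2.2. Constant-order policy

For $r\in[0,\mu]$, the policy $\pi_r$ orders $r$ in every period, so that $y_t=r$ for $t>L$. Let $r_\infty$ be the least minimizer of $C(\pi_r)$ on $[0,\mu]$. Lemma 3 below confirms that it exists and that $r_\infty<\mu$.

### 2.3. Main results

For $\theta\ge0$, let
$$\phi(\theta)=\mathbb E\big[e^{\theta(r_\infty-D)}\big],\qquad \gamma=\inf_{\theta\ge0}\phi(\theta).$$
Let $\vartheta$ be the supremum of the minimizers of $\phi$, with $\vartheta=\infty$ if there are none, and set $1/\infty=0$. Since $\phi$ is continuous and convex, $\phi(\theta)\to\gamma$ as $\theta\to\vartheta$. Lemma 3 also gives $\gamma<1$ and $\vartheta>0$.

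Let $g=\inf_{x\in\mathbb R}\mathbb E[h(x-D)^++p(x-D)^-]$ be the newsvendor cost. It is positive because $D$ is not constant. Also $\mathrm{OPT}(L)\ge g$, because $D_t$ is independent of $I_t+y_t$.

**Theorem 1.** *For all $L\ge1$,*
$$C(\pi_{r_\infty})-\mathrm{OPT}(L)\le\frac{h}{1-\gamma}\Big(\mu-r_\infty+\frac1{e\vartheta(L+2)}\Big)\gamma^{L+2}.\tag{2}$$
*In particular,*
$$\frac{C(\pi_{r_\infty})}{\mathrm{OPT}(L)}\le1+\frac{h}{(1-\gamma)g}\Big(\mu-r_\infty+\frac1{e\vartheta(L+1)}\Big)\gamma^{L+1}.\tag{3}$$

Inequality (3) is Theorem 1 of Xin and Goldberg (2016).

## 3. Proof of Theorem 1

Costs depend on how much is sold, and not on which units are sold. We may therefore agree that *the newest stock is always sold first*. Let $R_{s,n}$ be the part of the delivery $y_s$ that is unsold after its first $n$ periods, that is, at the end of period $s+n-1$. Sorting the inventory by delivery date gives
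$$I_{t+1}=\sum_{s=1}^tR_{s,t-s+1}.\tag{4}$$

Stock delivered before period $s$ is touched only when all newer stock has run out, so it has no influence on what happens to the newer stock. Hence
$$R_{s,n}=f_n(y_s,\dots,y_{s+n-1};\,D_s,\dots,D_{s+n-1}),\tag{5}$$
where $f_n$ is what remains of the first delivery when an empty system is run for $n$ periods on these inputs. The function $f_n$ is continuous, and depends neither on $s$ nor on the policy.

These definitions make sense for any non-negative sequences of deliveries and demands. Our first lemma is deterministic.

**Lemma 1.** *Suppose that the demands repeat with period $n$ and have average $a$ over one cycle. Then for any deliveries and any $T\ge n$,*
$$\sum_{s=1}^TR_{s,n}\ge\Big(\sum_{s=1}^Ty_s-Ta\Big)^+-2na.\tag{6}$$
*If every delivery equals $r$, then also*
$$\sum_{s=1}^TR_{s,n}\le T(r-a)^++2na.\tag{7}$$

*Proof.* Any $n$ consecutive demands total $na$, so any $k$ consecutive demands total between $(k-n)a$ and $(k+n)a$. Let
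$$V=\sum_{s=1}^T(y_s-R_{s,n})$$
be the amount sold from the first $T$ deliveries, each within its first $n$ periods. These sales occur by period $T+n-1$, so $V\le(T+2n)a$. Together with $R_{s,n}\ge0$, this gives (6).

Now let every delivery equal $r$. If $R_{s,n}>0$, then the demand $na$ of periods $s,\dots,s+n-1$ was met entirely from the $nr$ units delivered in those periods, with some to spare. So when $r\le a$, every $R_{s,n}$ vanishes and (7) holds.

When $r>a$, the latest $n$ deliveries cannot be sold out at the end of any period $t\ge n$, since they total $nr$ and have faced demand $na$. The demand of period $t$ was therefore met entirely from them. Thus all the demand of periods $n,\dots,T$ is counted in $V$, and $V\ge(T-2n)a$. This gives (7). ∎

We now transfer this count to independent demands. For $m\in\{1,2,\dots,\infty\}$, let
$$F_m(r)=p(\mu-r)+h\sum_{n=1}^m\mathbb E[(r-A_n)^+].$$

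**Lemma 2.**

*(i) $\mathrm{OPT}(L)\ge\min_{0\le r\le\mu}F_{L+1}(r)$.*

*(ii) $C(\pi_r)=F_\infty(r)$ for all $r\in[0,\mu]$.*

*Proof.* Given $n$, take independent copies $D'_1,\dots,D'_n$ of $D$, independent of the true demands, and repeat them periodically. Let $A'_n$ be their average. Any $n$ consecutive terms of $\{D'_t\}$ are again independent copies of $D$. We call a system facing these demands a *shadow system*, and denote its unsold amounts by $R'_{s,n}$. Lemma 1 applies to it with $a=A'_n$.

(i) Fix a policy and a horizon $T>L$. Let $r\in[0,\mu]$ be the expected sales per period over periods $1,\dots,T$. The expected lost sales in these periods total $T(\mu-r)$. Since sales cannot exceed deliveries, $\mathbb E[\sum_{s\le T}y_s]\ge Tr$.

Fix $n\le L+1$, and give the shadow system the deliveries that the policy generates in the *true* system. By (1), the vector $(y_s,\dots,y_{s+n-1})$ is independent of $(D_s,\dots,D_{s+n-1})$. It is also independent of $(D'_s,\dots,D'_{s+n-1})$, and these two demand vectors have the same law. By (5), $\mathbb E[R_{s,n}]=\mathbb E[R'_{s,n}]$ for each $s$. Taking expectations in (6) therefore gives
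$$\sum_{s=1}^T\mathbb E[R_{s,n}]\ \ge\ \mathbb E\Big[\Big(\sum_{s=1}^Ty_s-TA'_n\Big)^+\Big]-2n\mu\ \ge\ T\,\mathbb E[(r-A_n)^+]-2n\mu.$$
For the last step, condition on $A'_n$, which is independent of the deliveries, and use $\mathbb E[X^+]\ge(\mathbb E[X])^+$.

By (4), $\sum_{t=1}^{T+L}I_{t+1}\ge\sum_{n=1}^{L+1}\sum_{s=1}^TR_{s,n}$. Adding the holding costs and the penalties, we obtain
$$\sum_{t=1}^{T+L}\mathbb E[C_t]\ \ge\ T\,F_{L+1}(r)-h\mu(L+1)(L+2).$$
Bound $F_{L+1}(r)$ below by its minimum over $[0,\mu]$, divide by $T+L$, and let $T\to\infty$.

(ii) Fix any $n\ge1$, and deliver $r$ to the shadow system in every period. Each $R'_{s,n}$ has mean
$$c_n=\mathbb E[f_n(r,\dots,r;D_1,\dots,D_n)].$$
By (6) and (7), $\big|c_n-\mathbb E[(r-A_n)^+]\big|\le2n\mu/T$ for all $T\ge n$. Hence $c_n=\mathbb E[(r-A_n)^+]$.

Under $\pi_r$, (4) and (5) give $\mathbb E[I_{t+1}]=\sum_{n=1}^{t-L}c_n$ for $t>L$. The long-run holding cost is thus $h\sum_{n\ge1}c_n$. If this is infinite, so are both sides of (ii). Otherwise $\mathbb E[I_{T+1}]$ is bounded. The expected sales through period $T$ equal $(T-L)r-\mathbb E[I_{T+1}]$, so the long-run penalty is $p(\mu-r)$. ∎

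By Lemma 2(ii), choosing the best constant order is a newsvendor problem. The next lemma records its critical-fractile condition, which also appears in Xin and Goldberg (2016). The appendix gives the proof.

**Lemma 3.** *The least minimizer $r_\infty$ exists, is smaller than $\mu$, and satisfies*
$$\frac ph\le\sum_{n=1}^\infty\mathbb P(A_n\le r_\infty)<\infty.$$
*Moreover, $\gamma<1$ and $\vartheta>0$.*

It remains to compare the minima of $F_\infty$ and $F_{L+1}$. The point is that discarding the outcomes with $A_n>r_\infty$ does not change the minimum of $F_\infty$.

*Proof of Theorem 1.* Let
$$H(r)=p(\mu-r)+h\sum_{n=1}^\infty\mathbb E\big[(r-A_n)^+\,\mathbb I(A_n\le r_\infty)\big].$$
On $[0,r_\infty]$, $H$ equals $F_\infty$. On $[r_\infty,\mu]$, it is affine with slope $h\sum_n\mathbb P(A_n\le r_\infty)-p$, which is non-negative by Lemma 3. Hence, for every $r\in[0,\mu]$,
$$C(\pi_{r_\infty})\le H(r)\le F_{L+1}(r)+h\sum_{n=L+2}^\infty\mathbb E\big[(\mu-A_n)\,\mathbb I(A_n\le r_\infty)\big].$$
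For the second inequality, we dropped the indicator from the first $L+1$ terms and raised $r$ to $\mu$ in the others. Minimizing over $r$ and applying Lemma 2(i) gives
$$C(\pi_{r_\infty})-\mathrm{OPT}(L)\le h\sum_{n=L+2}^\infty\mathbb E\big[(\mu-A_n)\,\mathbb I(A_n\le r_\infty)\big].\tag{8}$$

For $\theta>0$, apply $\mathbb I(z\ge0)\le e^z$ and $z^+\le e^{z-1}$ with $z=\theta n(r_\infty-A_n)$. This yields
$$(\mu-A_n)\,\mathbb I(A_n\le r_\infty)=(\mu-r_\infty)\,\mathbb I(z\ge0)+\frac{z^+}{\theta n}\le\Big(\mu-r_\infty+\frac1{e\theta n}\Big)e^{z}.$$
Since $\mathbb E[e^z]=\phi(\theta)^n$, letting $\theta\to\vartheta$ bounds the $n$th expectation in (8) by
$$\Big(\mu-r_\infty+\frac1{e\vartheta n}\Big)\gamma^n.$$
Using $1/n\le1/(L+2)$ and summing the geometric series proves (2). Dividing by $\mathrm{OPT}(L)\ge g$ and weakening $L+2$ to $L+1$ proves (3). ∎

## 4. Conclusion

We have derived the exponential bound of Xin and Goldberg from a count of supply and demand. The lead time enters the lower bound through one fact: for $L+1$ periods, deliveries cannot react to the demand of those periods. For stock of age at most $L+1$, a constant order is therefore the cheapest way to sustain a given sales rate, and the whole optimality gap is bounded by the tail (8).

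The argument bounds the gap only from above. It does not address the question, raised by Xin and Goldberg, of when $\gamma$ is the exact rate of decay. Answering it in this framework would require understanding how much of the older stock an adaptive policy can avoid.

## 5. Appendix

### 5.1. Proof of Lemma 3

Let $K(u)=\sum_{n\ge1}\mathbb P(A_n\le u)$. For $u<\mu$, the function $\theta\mapsto\mathbb E[e^{\theta(u-D)}]$ equals $1$ at zero and has right derivative $u-\mu<0$ there. It therefore takes some value $\beta<1$, and Markov's inequality gives $\mathbb P(A_n\le u)\le\beta^n$. Thus the non-decreasing function $K$ is finite on $[0,\mu)$, and it is right-continuous there by dominated convergence.

Since $\mathbb E[(r-A_n)^+]=\int_0^r\mathbb P(A_n\le u)\,du$, Lemma 2(ii) gives
$$C(\pi_r)=p\mu+\int_0^r\big(hK(u)-p\big)\,du.$$
This is infinite at $r=\mu$. Indeed, conditioning on $D_1$ gives $\mathbb E[(\mu-A_n)^+]\ge\mathbb E[(\mu-D)^+]/n$, and $\mathbb E[(\mu-D)^+]>0$ because $D$ is not constant.

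Hence $hK(u)\ge p$ for some $u\in[0,\mu)$, and by right-continuity there is a least such $u$. The integrand is negative before this point and non-negative from it onward, so this point is the least minimizer $r_\infty$. Finally, taking $u=r_\infty$ in the first paragraph gives $\gamma<1=\phi(0)$, and therefore $\vartheta>0$. ∎
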